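\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ch}{ch}
\newcommand{\MK}{\mathcal{K}}

\title{Extending a Total Colouring from a Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  \noindent
  Henderschedt and McDonald conjectured that, in a graph of maximum
  degree~$\Delta$, any proper colouring of the edges of a matching and of
  their ends with $\Delta+3$ colours extends to a total colouring with the
  same colours. We disprove this for every $\Delta\ge6$, even for graphs of
  arbitrarily large girth. On the other hand, we prove that the statement
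  holds for all graphs with $\Delta+6$ colours. This follows from an
  edge-colouring theorem: if each vertex of a multigraph forbids two
  colours, then six colours beyond the chromatic index are enough to avoid
  them all.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with maximum degree $\Delta(G)$, and fix a palette
$\MK=[K]=\{1,\dots,K\}$. (Graphs are finite and simple; multigraphs may have
parallel edges, but are loopless.) A \emph{total colouring} of~$G$ gives a
colour from~$\MK$ to each vertex and each edge, so that adjacent or incident
elements are coloured differently. A \emph{total precolouring} of a
subgraph~$H$ does the same for the vertices and edges of~$H$ only. Adjacency
is still understood in~$G$, so two vertices of~$H$ need distinct colours
even if the edge between them lies outside~$H$. The precolouring
\emph{extends} if it is the restriction of a total colouring of~$G$
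from~$\MK$.

The study of this extension problem was begun by Henderschedt and
McDonald~\cite{HM25}. They observed that $2\Delta(G)+1$ colours always
suffice, and that this many may be needed when~$H$ is arbitrary. Their
principal case is that of a \emph{matching}, regarded as a subgraph, so that
the ends of its edges are precoloured too.

\begin{question}\label{q:main}\mbox{}\\*
  How many colours guarantee that every total precolouring of a matching
  extends, in every graph of maximum degree~$\Delta$?
\end{question}

\noindent
A subdivided star shows that $\Delta+2$ colours are too
few~\cite[Ex.~2]{HM25}. The following answer was proposed.

\begin{conjecture}[Henderschedt and McDonald~{\cite[Conj.~1.2]{HM25}}]
  \label{conj:HM}\mbox{}\\*
  For every graph~$G$, every total precolouring of a matching from the
  palette $\MK=[\Delta(G)+3]$ extends to a total colouring of~$G$.
\end{conjecture}

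\noindent
Henderschedt and McDonald proved this for planar graphs with
$\Delta(G)\ge28$, and showed that $\Delta(G)+7$ colours suffice for all
planar graphs.

The problem is really one about edges. If $K>\Delta(G)$, then the vertices
outside~$H$ can be coloured greedily. After that, each vertex~$v$ has a set
$F(v)$ of \emph{forbidden} colours, namely its own colour and the colours of
the precoloured edges at~$v$. Say that an edge-colouring \emph{avoids}~$F$
if no edge~$uv$ has its colour in $F(u)\cup F(v)$. What remains is to find a
proper edge-colouring of $G-E(H)$ that avoids~$F$. When~$H$ is a matching,
each edge loses at most four colours, which gives a bound in terms of the
list chromatic index~$\ch'$.

\begin{observation}\label{obs:list}\mbox{}\\*
  If $H$ is a matching in a graph~$G$ and $K\ge\ch'(G-E(H))+4$, then every
  total precolouring of~$H$ from the palette~$[K]$ extends to a total
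  colouring of~$G$.
\end{observation}

\noindent
With the list colouring theorem of Molloy and Reed~\cite{MR00}, this shows
that $\Delta+O(\sqrt{\Delta}\log^4\Delta)$ colours suffice in
Question~\ref{q:main}. We have found no better general bound in the
literature. The List Colouring Conjecture, which asserts that $\ch'$ equals
the chromatic index~$\chi'$, would give $\Delta+4$.

\subsection{Main Results}

Our first result refutes Conjecture~\ref{conj:HM}, and shows that neither
large degree nor large girth can rescue it.

\begin{theorem}\label{thm:false}\mbox{}\\*
  For all integers $\Delta\ge6$ and $g\ge3$, there is a graph with maximum
  degree~$\Delta$ and girth at least~$g$ in which some total precolouring of
  a perfect matching from the palette $\MK=[\Delta+3]$ does not extend.
\end{theorem}

\noindent
Within this class of examples the palette cannot be enlarged. Indeed,
Kostochka~\cite{Kos92} proved that $\ch'(R)\le\Delta(R)+1$ whenever the
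girth of the graph~$R$ is large enough in terms of~$\Delta(R)$. Deleting a
perfect matching lowers the maximum degree, so for perfect matchings in
graphs of large girth Observation~\ref{obs:list} applies with $K=\Delta+4$.

Our second result is that the conjecture is wrong by at most three colours.
We write $\mu(G)$ for the maximum multiplicity of a multigraph~$G$.

\begin{theorem}\label{thm:six}\mbox{}\\*
  For every graph~$G$, every total precolouring of a matching from the
  palette $\MK=[\Delta(G)+6]$ extends to a total colouring of~$G$. The same
  holds for multigraphs with the palette $\MK=[\Delta(G)+\mu(G)+5]$.
\end{theorem}

\noindent
In particular, this improves the bound $\Delta(G)+7$ of~\cite{HM25} while
dispensing with planarity. For $\Delta\ge6$, the answer to
Question~\ref{q:main} is thus $\Delta+4$, $\Delta+5$ or $\Delta+6$; we do
not determine which.

Theorem~\ref{thm:six} is deduced from part~(a) of the next statement, in
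which the forbidden sets are completely arbitrary.

\begin{theorem}\label{thm:avoid}\mbox{}\\*
  Let $R$ be a multigraph with $\chi'(R)\le k$, and let $F(v)\subseteq\MK$
  be given for each vertex~$v$. Then $R$ has a proper edge-colouring
  from~$\MK$ that avoids~$F$, in each of the following cases:
  \begin{itemize}
  \item[\textup{(a)}] $|F(v)|\le2$ for all~$v$, and $\MK=[k+6]$;
  \item[\textup{(b)}] $|F(v)|\le t$ for all~$v$, and
    $\MK=\bigl[\,k+\lfloor 9t/2\rfloor\,\bigr]$, for an integer $t\ge1$.
  \end{itemize}
\end{theorem}

\noindent
Both bounds on total precolourings have versions for subgraphs of larger
degree. They show that, for large~$\Delta$, the number of colours needed
beyond~$\Delta$ is linear in the maximum degree of the precoloured subgraph.

\begin{theorem}\label{thm:degree}\mbox{}\\*
  Let $d\ge1$. In a graph of maximum degree~$\Delta$, every total
  precolouring of a subgraph of maximum degree at most~$d$ from the palette
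  $\MK=\bigl[\,\Delta+1+\lfloor9(d+1)/2\rfloor\,\bigr]$ extends. For every
  $\Delta\ge3d+3$, this is false with the palette $\MK=[\Delta+d+2]$.
\end{theorem}

\noindent
The examples are constructed in Section~\ref{sec:examples}. In
Section~\ref{sec:clearing} we show how to clear one prescribed colour from
each vertex without undoing earlier work, and in Section~\ref{sec:extension}
we repeat this operation to obtain the upper bounds.

\subsection{Further Background}

The Total Colouring Conjecture of Behzad and Vizing states that every graph
has a total colouring with $\Delta+2$ colours. Molloy and Reed~\cite{MR98}
proved that $\Delta+10^{26}$ colours suffice for large~$\Delta$, and very
recently Chen, Folz and Shan~\cite{CFS26} established the conjecture for all
sufficiently large~$\Delta$.

The earlier result closest to Theorem~\ref{thm:avoid} is also due to Chen,
Folz and Shan~\cite[Thm.~1.5]{CFS26}. They proved that $\chi'+3$ colours
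suffice when each vertex forbids \emph{one} colour, improving a bound of
$\chi'+5$ due to Peng and Wu (see~\cite[Sec.~1]{CFS26}). This covers
precoloured vertices, but not precoloured vertices and edges together. Nor
can the statement simply be applied twice, since the second application may
bring back the colours removed by the first. Lemmas~\ref{lem:sweep}
and~\ref{lem:light} below refine their theorem in two respects: certain
missing colours stay missing, and a vertex may forbid two of the three extra
colours. We prove these lemmas in full, but claim no priority for the
one-colour case. The idea of handling the colours one at a time, guided by a
fixed proper edge-colouring, goes back to Galvin's proof~\cite{Gal95} of the
List Colouring Conjecture for bipartite multigraphs.

For precolourings of edges alone, Edwards, Gir\~ao, van den Heuvel, Kang,
Puleo and Sereni~\cite[Sec.~2]{EGHKPS18} showed that a precoloured matching
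need not extend with $\Delta+1$ colours. They join one vertex to several
copies of a complete bipartite graph with a subdivided edge, a graph
considered by Anstee and Griggs~\cite{AG96}. Our examples adapt that
construction, by letting several copies share their subdividing vertex.

\section{Necessity of a Fourth Extra Colour}\label{sec:examples}

The following theorem gives the second assertion of
Theorem~\ref{thm:degree}. Its case $d=1$ is Theorem~\ref{thm:false}.

\begin{theorem}\label{thm:examples}\mbox{}\\*
  Let $d\ge1$, $\Delta\ge3d+3$ and $g\ge3$. There exist a graph~$G$ with
  maximum degree~$\Delta$ and girth at least~$g$, a spanning subgraph~$H$
  whose components are copies of~$K_{1,d}$, and a total precolouring of~$H$
  from the palette $\MK=[\Delta+d+2]$ that does not extend.
\end{theorem}

\begin{proof}
  Put $t=d+1$ and $r=\Delta-d$, so that $r\ge2t+1$ and $|\MK|=r+2t$. Split
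  the palette into sets $P$, $Q$ and~$O$ with $|P|=|Q|=t$ and $|O|=r$.

  Let $B$ be an $r$-regular bipartite graph of girth at least~$g$, with
  parts $X$ and~$Y$ of size~$n$. (Take the bipartite double cover of an
  $r$-regular graph of girth at least~$g$, which exists by a theorem of
  Erd\H{o}s and Sachs~\cite{ES63}.) Obtain~$B^*$ by subdividing one edge
  of~$B$. Form a graph~$J$ from $t$ disjoint copies of~$B^*$ by identifying
  their subdividing vertices into a single vertex~$s$. Finally, form~$G_0$
  from $r$ disjoint copies of~$J$ by adding a vertex~$z$ adjacent to each
  copy of~$s$.

  Choose distinct colours $p,p'\in P$ and a colour $q\in Q$. We give each
  vertex~$v$ of~$G_0$ a set $F(v)$ of $t$ colours, and a colour from that
  set, as follows.
  \begin{itemize}
  \item If $v$ lies in a copy of~$X$, then $F(v)=P$ and $v$ has colour~$p$.
  \item If $v$ lies in a copy of~$Y$, then $F(v)=Q$ and $v$ has colour~$q$.
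  \item If $v$ is a copy of~$s$, then $F(v)=P$ and $v$ has colour~$p'$.
  \item The set $F(z)$ consists of any $t$ colours of~$O$, and $z$ has one
    of them.
  \end{itemize}
  This colours the vertices of~$G_0$ properly. To obtain~$G$, attach $d$
  pendant edges to each vertex~$v$ of~$G_0$, and give them the $d$ remaining
  colours of~$F(v)$. Give each new leaf a colour that is on neither its edge
  nor its neighbour. We now have a total precolouring of the spanning
  subgraph~$H$ formed by the pendant edges. The copies of~$s$ have degree
  $2t+1+d\le\Delta$ in~$G$, and all other vertices of~$G_0$ have degree
  $r+d=\Delta$. Every cycle lies within a copy of~$B^*$, so the girth is at
  least~$g$.

  Suppose that the precolouring extends. The colouring of~$E(G_0)$ then
  avoids~$F$. Fix a copy of~$J$, and a copy of~$B^*$ in it. The latter has
  $2n+1$ vertices and $rn+1$ edges, and each colour appears on at most~$n$
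  of these edges. Hence one of them has its colour in $P\cup Q$. This edge
  cannot join $X$ to~$Y$. So it is incident with~$s$, and as $F(s)=P$ its
  colour is in~$Q$.

  This applies to all $t$ copies of~$B^*$ in~$J$, so every colour of~$Q$
  appears at~$s$ on an edge of~$J$. The edge~$sz$ must therefore take a
  colour from $O\setminus F(z)$. But there are $r$ such edges at~$z$ and
  only $r-t$ such colours, a contradiction.
\end{proof}

\noindent
For instance, $d=1$ and $B=K_{5,5}$ give a counterexample to
Conjecture~\ref{conj:HM} with maximum degree~$6$ on $212$ vertices.

\section{Clearing One Colour from Each Vertex}\label{sec:clearing}

Throughout this section, all edge sets belong to a fixed multigraph with
vertex set~$V$. For an edge set~$L$, we write $d_L(v)$ for the number of
edges of~$L$ at~$v$. A matching~$M$ \emph{misses} the vertices outside the
set $V(M)$ of ends of its edges.

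We shall modify the classes of a proper edge-colouring in turn, at the price
of leaving some edges uncoloured. The next definition keeps those edges
under control. For $A\subseteq V$, call an edge set~$L$ \emph{$A$-light} if
it has an orientation in which
\begin{itemize}
\item each $v\in A$ has $d_L(v)\le3$ and out-degree at most~$1$; and
\item each $v\notin A$ has $d_L(v)\le1$ and out-degree~$0$.
\end{itemize}
We first treat a single colour class.

\begin{lemma}\label{lem:step}\mbox{}\\*
  Let $L$ be an $A$-light edge set, let $M$ be a matching with
  $M\cap L=\varnothing$, and let $S\subseteq V\setminus A$. Then there is a
  matching $N\subseteq L\cup M$ such that
  $V(N)\subseteq(V(M)\cup A)\setminus S$ and $(L\cup M)\setminus N$ is
  $(A\cup S)$-light.
\end{lemma}

\begin{proof}
  Fix an orientation of~$L$ as in the definition, refer to the edges of~$L$
  as \emph{arcs}, and write $d^+$ and~$d^-$ for out-degree and in-degree.
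  Call a vertex $u\in V(M)\setminus S$ \emph{full} if either $u\in A$ and
  $d_L(u)=3$, or $u\notin A$ and $d_L(u)=1$. In both cases,
  \begin{equation}\label{eq:full}
    d^-(u)\ge d^+(u)+1.
  \end{equation}

  Partition~$V$ into \emph{cells}: the two ends of each edge of~$M$ form a
  cell, and each vertex missed by~$M$ forms a cell on its own. We remove
  cells one at a time. A cell may be removed if each of its full
  vertices~$u$ is the head of an arc whose tail lies in a cell that has
  already been removed. When we remove the cell, we fix one such arc $e(u)$
  for each of its full vertices~$u$. (A cell with no full vertex may be
  removed at any time.) Continue for as long as possible, and let~$W$ be the
  union of the cells that remain.

  \begin{claim}\label{cl:core}
    \ Every remaining cell consists of the ends of an edge of~$M$, and
    $W\cap S=\varnothing$.
  \end{claim}

  \begin{proof}
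    Each remaining cell contains a full vertex~$u$ such that all arcs with
    head~$u$ have their tails in~$W$. Choose one such vertex in each
    remaining cell, and let~$U$ be the set of chosen vertices. A full
    vertex~$u$ belongs to~$V(M)$, so its cell has a second vertex~$u'$.
    Counting arcs and using~\eqref{eq:full}, we get
    \[
      \sum_{u\in U}d^-(u)\le\sum_{w\in W}d^+(w)
      =\sum_{u\in U}\bigl(d^+(u)+d^+(u')\bigr)
      \le\sum_{u\in U}\bigl(d^+(u)+1\bigr)\le\sum_{u\in U}d^-(u).
    \]
    Equality holds throughout, so $d^+(u')=1$ for every $u\in U$. Thus
    $u'\in A$, and hence $u'\notin S$. Also $u\notin S$, because $u$ is
    full.
  \end{proof}

  \noindent
  We now build~$N$. Start with the edges of~$M$ inside~$W$. Then visit the
  removed cells in the \emph{reverse} of the order in which they were
  removed, so that the tail of each arc~$e(u)$ is visited strictly after its
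  head~$u$. At any moment, call a vertex \emph{taken} if it belongs to~$S$
  or is the tail of an arc already placed in~$N$. At a cell with one vertex
  we do nothing. At the cell of an edge $xy\in M$ we proceed as follows.
  \begin{itemize}
  \item[(i)] If neither $x$ nor~$y$ is taken, put $xy$ in~$N$.
  \item[(ii)] Otherwise, choose the names so that $x$ is taken. Leave $xy$
    out of~$N$ and orient it from~$x$ to~$y$. If $y$ is full and not taken,
    put $e(y)$ in~$N$.
  \end{itemize}

  \begin{claim}\label{cl:matching}
    \ The set~$N$ is a matching that covers every full vertex, and
    $V(N)\subseteq(V(M)\cup A)\setminus S$.
  \end{claim}

  \begin{proof}
    No arc~$e(u)$ has an end in~$W$. So each vertex of~$W$ is in exactly one
    edge of~$N$, and it lies in $V(M)\setminus S$ by Claim~\ref{cl:core}.

    Now let $v\notin W$. Before the cell of~$v$ is visited, the only edge
    at~$v$ that can enter~$N$ is the unique arc with tail~$v$. If it does,
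    then $v\in A$, so $v\notin S$, and $v$ is taken from then on. During the
    visit, at most one edge at~$v$ enters~$N$, and only if $v\in V(M)$ and
    $v$ is not taken; in particular, only if $v\notin S$ and $v$ is not yet
    covered. After the visit, no edge at~$v$ enters~$N$. This shows that $N$
    is a matching with $V(N)\subseteq(V(M)\cup A)\setminus S$.

    Finally, suppose that $v$ is full. If $v$ is taken when its cell is
    visited, then it is already covered, since $v\notin S$. If not, then
    (i) or~(ii) covers it.
  \end{proof}

  \noindent
  Let $L'=(L\cup M)\setminus N$, oriented as in~$L$ and as in~(ii). A
  vertex~$x$ gains at most one outgoing edge, and only if it is taken. In
  that case, either $x\in S$ and $x$ had no outgoing arc, or $x\in A$ and
  its outgoing arc has moved to~$N$. So out-degrees in~$L'$ are at most~$1$
  on $A\cup S$ and are~$0$ elsewhere.

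  For $v\in S$ we have $d_{L'}(v)\le d_L(v)+1\le2$. A vertex outside~$S$ can
  exceed its degree bound in $L\cup M$ only if it is full, and then only
  by~$1$. By Claim~\ref{cl:matching}, it loses an edge to~$N$. Hence $L'$ is
  $(A\cup S)$-light.
\end{proof}

\noindent
We next run through all the colours. Part~(b) of the following lemma is what
will allow us to do so more than once.

\begin{lemma}\label{lem:sweep}\mbox{}\\*
  Let $M_1,\dots,M_k$ be edge-disjoint matchings, let
  $f:V\to[k]\cup\{\infty\}$, and put $A=\{\,v\mid f(v)\le k\,\}$. Then
  $M_1\cup\dots\cup M_k$ can be partitioned into matchings $N_1,\dots,N_k$
  and an $A$-light set~$L$ so that, for all $v\in V$ and $i\in[k]$:
  \begin{itemize}
  \item[\textup{(a)}] if $i=f(v)$, then $N_i$ misses~$v$;
  \item[\textup{(b)}] if $i<f(v)$ and $M_i$ misses~$v$, then $N_i$
    misses~$v$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Put $A_i=\{\,v\mid f(v)\le i\,\}$ and $L_0=\varnothing$. Suppose that
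  $M_1\cup\dots\cup M_{i-1}$ has been partitioned into $N_1,\dots,N_{i-1}$
  and an $A_{i-1}$-light set~$L_{i-1}$. Apply Lemma~\ref{lem:step} to
  $L_{i-1}$, $M_i$ and $S=f^{-1}(i)$, and call the resulting matching~$N_i$.
  Then $L_i=(L_{i-1}\cup M_i)\setminus N_i$ is $A_i$-light, and the
  inclusion
  \[V(N_i)\subseteq\bigl(V(M_i)\cup A_{i-1}\bigr)\setminus f^{-1}(i)\]
  gives (a) and~(b). At the end, take $L=L_k$.
\end{proof}

\noindent
Three colours are enough for the edges left over, with room to spare
outside~$A$.

\begin{lemma}\label{lem:light}\mbox{}\\*
  Let $L$ be $A$-light and let $C$ be a set of three colours. Suppose that
  $F(v)\cap C=\varnothing$ for $v\in A$, and $|F(v)\cap C|\le2$ for
  $v\notin A$. Then $L$ has a proper edge-colouring from~$C$ that
  avoids~$F$.
\end{lemma}

\begin{proof}
  Consider a component of $(V,L)$ with $n\ge2$ vertices, $m$ of them
  outside~$A$. By the bounds on out-degrees, it has at most $n-m$ edges.
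  Hence $m\le1$. If $m=1$, then the component is a tree, and its vertex~$v$
  outside~$A$ is a leaf; give the edge at~$v$ a colour from
  $C\setminus F(v)$. If $m=0$, then the component has at most one cycle,
  possibly of length two; colour the cycle properly, or colour a single edge
  if there is no cycle.

  In both cases, colour the other edges one at a time, keeping the coloured
  edges connected. Each new edge meets coloured edges at only one of its
  ends, so it meets at most two of them. Both its ends are in~$A$, so a
  colour of~$C$ is available.
\end{proof}

\section{Extension with Six Extra Colours}\label{sec:extension}

Besides Vizing's bound $\chi'(G)\le\Delta(G)+1$ for graphs~\cite{Viz64}, we
use two known results. The second is needed only for
Theorem~\ref{thm:avoid}(b).

\begin{theorem}[Berge and Fournier~\cite{BF91}]\label{thm:BF}\mbox{}\\*
  For every matching~$M$ in a multigraph~$G$, some proper edge-colouring
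  of~$G$ with $\Delta(G)+\mu(G)$ colours is constant on~$M$.
\end{theorem}

\begin{theorem}[Borodin, Kostochka and Woodall~\cite{BKW97}]
  \label{thm:BKW}\mbox{}\\*
  A multigraph can be properly edge-coloured from any lists in which each
  edge~$uv$ has at least
  $\max\{d(u),d(v)\}+\bigl\lfloor\frac12\min\{d(u),d(v)\}\bigr\rfloor$
  colours.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
  In case~(a), put $t=2$. In each case we shall choose functions
  $f_1,\dots,f_t:V(R)\to[k]\cup\{\infty\}$ such that, for every vertex~$v$,
  \begin{equation}\label{eq:order}
    \text{the finite terms of $f_1(v),\dots,f_t(v)$ list $F(v)\cap[k]$ in
      strictly increasing order.}
  \end{equation}
  Given such functions, put $A_j=\{\,v\mid f_j(v)\le k\,\}$. Start with the
  classes of a proper $k$-edge-colouring of~$R$. For $j=1,\dots,t$ in turn,
  apply Lemma~\ref{lem:sweep} to the current $k$ matchings and the
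  function~$f_j$, and set aside the resulting $A_j$-light set~$L_j$. In the
  end, $E(R)$ is partitioned into matchings $N_1,\dots,N_k$ and the sets
  $L_1,\dots,L_t$.

  Let $i\in F(v)\cap[k]$, say $i=f_j(v)$. By Lemma~\ref{lem:sweep}(a), the
  $i$th matching misses~$v$ after the $j$th application.
  By~\eqref{eq:order} we have $i<f_\ell(v)$ for every $\ell>j$, so by
  Lemma~\ref{lem:sweep}(b) it still misses~$v$ after each later application.
  We may therefore give colour~$i$ to the edges of~$N_i$, for every
  $i\in[k]$. It remains to choose the functions, and to colour
  $L_1\cup\dots\cup L_t$ from $\MK\setminus[k]$.

  \medskip\noindent
  \textbf{Case (a).} \ Split $\MK\setminus[k]$ into two triples $C_1$
  and~$C_2$. If $F(v)\cap[k]$ consists of two colours $a<b$, put $f_1(v)=a$
  and $f_2(v)=b$. If it consists of one colour~$a$, then
  $F(v)\cap C_j=\varnothing$ for some $j\in\{1,2\}$; put $f_j(v)=a$ and
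  $f_{3-j}(v)=\infty$. If it is empty, put $f_1(v)=f_2(v)=\infty$.

  Then~\eqref{eq:order} holds, and $F(v)\cap C_j=\varnothing$ whenever
  $v\in A_j$. By Lemma~\ref{lem:light}, we can colour $L_1$ from~$C_1$ and
  $L_2$ from~$C_2$, avoiding~$F$.

  \medskip\noindent
  \textbf{Case (b).} \ Let $f_j(v)$ be the $j$th smallest element of
  $F(v)\cap[k]$, or $\infty$ if there is none. Put
  $L=L_1\cup\dots\cup L_t$ and $c(v)=|F(v)\setminus[k]|$. The vertex~$v$
  lies outside at least $c(v)$ of the sets~$A_j$, so $d_L(v)\le3t-2c(v)$.
  For an edge $uv\in L$ with $c(u)\le c(v)$, it follows that
  \begin{align*}
    \max\{d_L(u),d_L(v)\}+\bigl\lfloor\tfrac12\min\{d_L(u),d_L(v)\}\bigr\rfloor
    &\le3t-2c(u)+\lfloor3t/2\rfloor-c(v)\\
    &\le\lfloor9t/2\rfloor-c(u)-c(v).
  \end{align*}
  At least this many colours of $\MK\setminus[k]$ lie outside
  $F(u)\cup F(v)$, so Theorem~\ref{thm:BKW} provides the required colouring
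  of~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
  We may assume that $G$ has an edge, so that it is enough to prove the
  statement for multigraphs. Put $k=\Delta(G)+\mu(G)-1$; then $\MK=[k+6]$.
  Colour the uncoloured vertices greedily. Enlarge the precoloured matching
  to a maximal matching~$M$, giving each added edge a colour that is on
  neither of its ends.

  In the edge-colouring supplied by Theorem~\ref{thm:BF}, the colour of~$M$
  appears on no other edge, because $M$ is maximal. Hence $\chi'(G-M)\le k$.
  Returning to our precolouring, let $F(v)$ consist of the colour of~$v$ and
  the colour of the edge of~$M$ at~$v$, if there is one.
  Theorem~\ref{thm:avoid}(a) gives a proper edge-colouring of $G-M$
  from~$\MK$ that avoids~$F$, and this completes the total colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  Let $H$ be the precoloured subgraph of the graph~$G$. Once the vertices
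  outside~$H$ have been coloured greedily, each vertex has at most $d+1$
  forbidden colours. Apply Theorem~\ref{thm:avoid}(b) to $G-E(H)$, with
  $k=\Delta+1$ and $t=d+1$. The second assertion was proved in
  Section~\ref{sec:examples}.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:false} says nothing about $\Delta\le5$. For $\Delta\le2$,
Conjecture~\ref{conj:HM} holds by greedy colouring. It also holds for
$\Delta=3$. To see this, represent each forbidden colour by a precoloured
pendant edge attached to $G-E(H)$. The resulting graph has maximum degree at
most~$4$, with at most two precoloured edges at each vertex, and any such
precolouring extends with six colours by~\cite[Thm.~9]{EGHKPS18}. We do not
know whether the conjecture holds for $\Delta=4$ or $\Delta=5$.

For larger degrees, we expect our lower bound to be the truth.

\begin{conjecture}\label{conj:four}\mbox{}\\*
  For every graph~$G$, every total precolouring of a matching from the
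  palette $\MK=[\Delta(G)+4]$ extends to a total colouring of~$G$.
\end{conjecture}

\noindent
By the proof of Theorem~\ref{thm:six}, it would be enough to replace $k+6$
by $k+4$ in Theorem~\ref{thm:avoid}(a). That is the case $t=2$ of the
following question, to which the List Colouring Conjecture would give a
positive answer.

\begin{question}\label{q:twot}\mbox{}\\*
  If each vertex of a multigraph~$R$ forbids at most $t$ colours, is there
  always a proper edge-colouring from the palette $\MK=[\chi'(R)+2t]$ that
  avoids them?
\end{question}

\noindent
No smaller palette would do, since the two sides of a bipartite graph may
forbid two disjoint sets of $t$ colours.

\begin{thebibliography}{99}

\bibitem{AG96}
R.~P. Anstee and J.~R. Griggs.
\newblock An application of matching theory of edge-colourings.
\newblock {\em Discrete Math.}, 156:253--256, 1996.

\bibitem{BF91}
C.~Berge and J.-C. Fournier.
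\newblock A short proof for a generalization of Vizing's theorem.
\newblock {\em J. Graph Theory}, 15:333--336, 1991.

\bibitem{BKW97}
O.~V. Borodin, A.~V. Kostochka, and D.~R. Woodall.
\newblock List edge and list total colourings of multigraphs.
\newblock {\em J. Combin. Theory Ser. B}, 71:184--204, 1997.

\bibitem{CFS26}
G.~Chen, F.~Folz, and S.~Shan.
\newblock Total coloring of multigraphs.
\newblock arXiv:2612.22204, 2026.

\bibitem{EGHKPS18}
K.~Edwards, A.~Gir\~ao, J.~van~den Heuvel, R.~J. Kang, G.~J. Puleo, and
J.-S. Sereni.
\newblock Extension from precoloured sets of edges.
\newblock {\em Electron. J. Combin.}, 25(3):\#P3.1, 2018. arXiv:1407.4339.

\bibitem{ES63}
P.~Erd\H{o}s and H.~Sachs.
\newblock Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\newblock {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur.
  Reihe}, 12:251--257, 1963.

\bibitem{Gal95}
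F.~Galvin.
\newblock The list chromatic index of a bipartite multigraph.
\newblock {\em J. Combin. Theory Ser. B}, 63:153--158, 1995.

\bibitem{HM25}
O.~Henderschedt and J.~McDonald.
\newblock Extending total colorings in planar graphs.
\newblock arXiv:2509.18940, 2025.

\bibitem{Kos92}
A.~V. Kostochka.
\newblock List edge chromatic number of graphs with large girth.
\newblock {\em Discrete Math.}, 101:189--201, 1992.

\bibitem{MR98}
M.~Molloy and B.~Reed.
\newblock A bound on the total chromatic number.
\newblock {\em Combinatorica}, 18:241--280, 1998.

\bibitem{MR00}
M.~Molloy and B.~Reed.
\newblock Near-optimal list colorings.
\newblock {\em Random Structures Algorithms}, 17:376--402, 2000.

\bibitem{Viz64}
V.~G. Vizing.
\newblock On an estimate of the chromatic class of a $p$-graph (in Russian).
\newblock {\em Diskret. Analiz}, 3:25--30, 1964.

\end{thebibliography}

\end{document}
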